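\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Normalized solutions of the cubic Dirac equation]{Normalized solutions of the cubic Dirac equation: existence, finiteness and a sharp counting law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study spherically symmetric solutions of the Soler model
\[
\begin{cases}
-i\alpha\cdot\nabla\psi+\beta\psi-\omega\psi=(\psi^*\beta\psi)\beta\psi & \text{in }\R^3\\
\int_{\R^3}|\psi|^2=Q,
\end{cases}
\]
where the charge $Q$ is prescribed and the frequency $\omega$ is unknown. We prove that solutions exist only above a positive minimal charge, and that each charge carries finitely many energy levels. For large $Q$ the maximal number of nodes of a solution is asymptotic to $\sqrt{Q/2\pi}/\log Q$, and every number of nodes up to $1-o(1)$ times this value occurs for at least two solutions. The proofs rely on monotonicity properties of a Pohozaev function.
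\end{abstract}

\maketitle

\section{Introduction}

Extended particles of spin $1/2$ are described, in one of the simplest Lorentz invariant field theories, by the cubic Dirac equation
\begin{equation}\label{soler}
i\partial_t\Psi=H_0\Psi-(\Psi^*\beta\Psi)\beta\Psi,\qquad H_0=-i\alpha\cdot\nabla+\beta,
\end{equation}
known as the Soler model \cite{FLR,So,ELS}. Here $\Psi:\R\times\R^3\to\mathbb C^4$, and $\alpha_k,\beta$ are the Dirac matrices in the standard representation. Particles correspond to solutions $\Psi=e^{-i\omega t}\psi(x)$ of the spherically symmetric form
\begin{equation}\label{ansatz}
\psi(x)=\begin{pmatrix}v(r)\,e_1\\ iu(r)\,\frac{\sigma\cdot x}{r}\,e_1\end{pmatrix},\qquad r=|x|,\quad e_1=\begin{pmatrix}1\\0\end{pmatrix},
\end{equation}
with $u,v$ real. Writing $S=v^2-u^2$, one obtains the system
\begin{subequations}\label{problem}
\begin{equation}\label{system}
v'=-(1+\omega-S)u,\qquad u'+\frac{2u}{r}=-(1-\omega-S)v,\qquad u(0)=0.
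\end{equation}
We are interested in \emph{normalized solutions}, namely in triples $(\omega,u,v)$ with $\omega\in\R$ which satisfy \eqref{system} and
\begin{equation}\label{charge}
4\pi\int_0^\infty(u^2+v^2)\,r^2\,dr=Q
\end{equation}
\end{subequations}
for a given $Q>0$. We always assume $u,v\in C^1([0,\infty))$ and fix the sign by $v(0)>0$. A solution of \eqref{system} with finite charge is called a \emph{solitary wave}. Its \emph{nodes} are the zeros of $v$, and its energy is
\[
E=\int_{\R^3}\psi^*H_0\psi-\tfrac12(\psi^*\beta\psi)^2=\omega Q+2\pi\int_0^\infty r^2S^2\,dr.
\]
After rescaling, a particle with unit charge, mass parameter $m$ and coupling constant $\gamma$ corresponds to $Q=\gamma m^2$.

The question of which particles carry a given charge is as old as the model. In 1951 Finkelstein, LeLevier and Ruderman \cite{FLR} integrated quartic spinor theories numerically, and found in every case only a small number of rest energies with the same charge. The rigorous theory has dealt mostly with a different problem, in which $\omega$ is fixed and $Q$ is free. For each $\omega\in(0,1)$ there is a nodeless solitary wave, by Cazenave and V\'azquez \cite{CV}, and there is one with any number of nodes, by Balabane, Cazenave, Douady and Merle \cite{BCDM}. See also \cite{Me,Va}, and the variational approach of Esteban and S\'er\'e \cite{ES}. These results do not determine the charges that occur.

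Let us review what is known when $Q$ is prescribed. Ding, Yu and Zhao \cite{DYZ} treated weighted nonlinearities whose potential energy has degree $p<8/3$. Coti Zelati and Nolasco \cite{CN} obtained a normalized solution for Soler type nonlinearities of degree $2<p\le 8/3$ and small coupling. Related results for small charge, or in the nonrelativistic limit, are in \cite{CDGW,WC}. The Soler model itself has $p=4$ and is out of reach of these methods. This exponent exceeds the $L^2$-critical exponents $8/3$ and $10/3$ of the Dirac and Schr\"odinger scalings, and also the Sobolev exponent $3$ of the energy space $H^{1/2}$. For $p=4$, the perturbative branch near $\omega=1$ constructed in \cite{Ou,Gu,BC} provides one nodeless solution for each large $Q$. We are not aware of any global result on \eqref{problem}.

Our first theorem proves the finiteness suggested by the computations in \cite{FLR}.

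\begin{theorem}\label{thm:finite}
There exists $Q_*>\pi/20$ such that \eqref{problem} has no solution for $Q<Q_*$ and has a solution for $Q=Q_*$. For every $Q$, the solutions $(\omega,\psi)$ form a compact subset of $(0,1)\times H^1(\R^3,\mathbb C^4)$, and their energies form a finite set.
\end{theorem}

Next we show that normalized solutions come in pairs.

\begin{theorem}\label{thm:two}
For every integer $j\ge0$ and every $\omega_0\in(0,1)$ there exists $Q_j(\omega_0)$ with the following property. If $Q>Q_j(\omega_0)$, then \eqref{problem} has two solutions with exactly $j$ nodes, one with $\omega<\omega_0$ and one with $\omega>\omega_0$.
\end{theorem}

The main result determines, to leading order, how many node numbers are compatible with a given charge. Let
\[
J(Q):=\frac{\sqrt{Q/2\pi}}{\log Q}.
\]

\begin{theorem}\label{thm:count}
Let $\eps\in(0,1)$. For every sufficiently large $Q$:
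\begin{itemize}
\item[($i$)] each solution of \eqref{problem} has at most $(1+\eps)J(Q)$ nodes;
\item[($ii$)] for each integer $0\le j\le(1-\eps)J(Q)$, problem \eqref{problem} has at least two solutions with exactly $j$ nodes.
\end{itemize}
Moreover, for each $t\in(0,1)$ there are solutions with $\lfloor tJ(Q)\rfloor$ nodes such that $\omega\to t$ and $E/Q\to2t$ as $Q\to\infty$. In particular, the number of energy levels tends to infinity.
\end{theorem}

The proofs are organized around the function $G$ defined in \eqref{defG}, whose weighted derivative integrates to the Pohozaev identity. The Hamiltonian of \eqref{system} is not monotone in $r$. In contrast, $G$ yields a monotonicity formula for the amplitude and a criterion for an orbit to be trapped. It also measures the speed of oscillation. The counting law arises because the Pohozaev identity controls $\int r^2S^2$, while the number of nodes is governed by $\int|S|$. We show that the Cauchy--Schwarz inequality between these two integrals becomes an equality in the limit.

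\begin{remark}
Shooting from $v(0)$ for \eqref{system} goes back to \cite{CV,BCDM}. Lemma \ref{lem:local} is the analogue of a step in the shooting method of McLeod, Troy and Weissler \cite{MTW}. For Schr\"odinger equations, the Pohozaev identity has been the basic tool for supercritical normalized problems since the work of Jeanjean \cite{Je}. The idea of following the mass along a set of solutions as the frequency varies is used in \cite{BZZ}. The analyticity argument for the finiteness of critical values is that of \cite{SS}.
\end{remark}

\begin{remark}
All our statements concern the class \eqref{ansatz}. We do not claim uniqueness for given $\omega$ and $j$, nor that every $Q>Q_*$ is attained. Theorem \ref{thm:finite} bounds the number of energy levels, not the number of solutions on a level.
\end{remark}

\paragraph{\textbf{Organization of the paper}} Section \ref{sec:ode} collects the properties of the initial value problem. Theorems \ref{thm:finite}, \ref{thm:two} and \ref{thm:count} are proved in Sections \ref{sec:finite}, \ref{sec:two} and \ref{sec:count}, respectively.

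\medskip

\paragraph{\textbf{Notation}} We set
\[
\rho=u^2+v^2,\qquad D=2uv,\qquad n=r^2\rho,\qquad s=r^2S,\qquad d=r^2D,
\]
and $q=\int_0^\infty n\,dr$, so that $Q=4\pi q$. The letters $c,C$ stand for positive constants which may vary from one occurrence to the next.

\section{A Pohozaev function for the radial system}\label{sec:ode}

For $\omega\in\R$ and $a>0$, system \eqref{system} has a unique maximal solution with $v(0)=a$. It is defined on an interval $[0,r_{\max})$ and depends continuously on $(\omega,a)$, as one sees from the corresponding integral equation. Since $\rho$ never vanishes, we can write $v=\sqrt\rho\cos\theta$ and $u=\sqrt\rho\sin\theta$ with $\theta(0)=0$. Then $S=\rho\cos2\theta$ and $D=\rho\sin2\theta$. Let
\begin{equation}\label{defG}
K:=\omega\rho-\frac Dr,\qquad G:=K-S+\frac{S^2}{2}.
\end{equation}
Direct computations give
\begin{align}
s'&=2n\Big(\frac1r-\omega\sin2\theta\Big),\label{s}\\
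d'&=2\omega s-2(1-S)n,\label{d}\\
(\log\rho)'&=-2(1-S)\sin2\theta-\frac{4\sin^2\theta}{r},\label{rho}\\
\theta'&=\omega-\frac{\sin2\theta}{r}-(1-S)\cos2\theta=\frac{K-S+S^2}{\rho},\label{theta}
\end{align}
as well as three equivalent identities for $G$:
\begin{align}
(r^2G)'&=D-rS^2,\label{G2}\\
(r^3G)'&=\omega n-s-\tfrac12r^2S^2,\label{G3}\\
(r^4G)'&=2r(\omega n-s)-d.\label{G4}
\end{align}
Where $v\ne0$, the quotient $y=u/v$ solves
\begin{equation}\label{ric}
y'=(1+\omega-S)y^2-\frac{2y}{r}-(1-\omega)+S,\qquad\text{and}\qquad \frac{v'}{v}=-(1+\omega-S)y.
\end{equation}

In the rest of this section $0<\omega\le1$ and $r_0:=1/\omega$. At a zero of $v$ we have $\theta'=1+\omega+\rho>0$. Hence the nodes are simple, and $\theta$ increases by $\pi$ from one node to the next. We first examine the region $r\le r_0$.

\begin{lemma}\label{lem:inner}
The function $s$ is positive and nondecreasing on $(0,r_0]\cap(0,r_{\max})$. If $r_{\max}\le r_0$, then $s\to\infty$ as $r\to r_{\max}$. If $r_{\max}>1/2$, then $S\le8s(1/2)$ on $[0,1/2]$.
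\end{lemma}

\begin{proof}
The first assertion follows from \eqref{s}. If $s$ is bounded near a finite $r_{\max}$, then so is $\rho$ by \eqref{rho}, which contradicts maximality.

Finally, $S'=4u(u/r-\omega v)$. For $r\le1/2$ this is negative only when $0<u<v/2$, and in that case $S'\ge-rv^2\ge-\frac23S$. Thus $S\le e^{1/3}S(1/2)\le 8s(1/2)$ on $[0,1/2]$.
\end{proof}

For $r\ge r_0$ we have
\begin{equation}\label{W}
0\le\Big(\omega-\frac1r\Big)\rho\le K\le2\rho,\qquad W:=2G+1=2K+(S-1)^2\ge0.
\end{equation}

\begin{lemma}\label{lem:outer}
If $r_{\max}>r_0$, then $r_{\max}=\infty$, and the function
\[
N:=r^2\big(1+\sqrt W\big)
\]
is nondecreasing on $[r_0,\infty)$ and satisfies $N\ge|s|$. Moreover, for $2r_0\le R\le r$,
\[
\rho(r)\le r_0W(r),\qquad W(r)\le e\,(W(R)+1).
\]
In particular, $\rho$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{G2}, $(r^2W)'\le2r+2\rho$. By \eqref{W}, $\rho\le W/(2\omega-2/r)$ for $r>r_0$. Gronwall's lemma then excludes blow-up. For $r\ge2r_0$ we get $\rho\le r_0W$, and Gronwall's lemma gives the last estimate because $\int_{2r_0}^\infty2r_0r^{-2}dr=1$.

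By \eqref{G4} and \eqref{W},
\[
(r^4W)'=4r^3(1-S)+2r^3(K+\omega\rho)\ge-4r^3\sqrt W .
\]
Hence $r^2\sqrt W+r^2$ is nondecreasing. The bound $N\ge|s|$ follows from $|S-1|\le\sqrt W$.
\end{proof}

\begin{lemma}\label{lem:many}
For every $j\ge0$ and $\omega_->0$ there exists $\Lambda$ such that the following holds. If $\omega\in[\omega_-,1]$ and $s\ge\Lambda$ at some point of $(0,r_0]$, then either $r_{\max}\le r_0$ or $v$ has more than $j$ zeros.
\end{lemma}

\begin{proof}
Let $r_{\max}>r_0$. By the previous lemmas, $N\ge\Lambda$ on $[r_0,\infty)$. Since $W\le4\rho+(1+\rho)^2$, for large $\Lambda$ we have $\rho\ge r_0$ on $[2r_0,\,2r_0+4(j+1)\pi r_0]$. On this interval \eqref{theta} gives $\theta'\ge(K-\frac14)/\rho\ge\omega/4$, so $\theta$ increases by at least $(j+1)\pi$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\omega<1$. On any interval where $S\le(1-\omega)/2$ we have
\begin{equation}\label{ddec}
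d'\le-(1-\omega)n,
\end{equation}
and $v$ has at most one zero. If the interval is $[R,\infty)$, then $v$ has no zero in it, and
\[
\int_r^\infty n\le\frac{n(R)}{1-\omega}\,e^{-(1-\omega)(r-R)}\qquad\text{for }r\ge R.
\]
\end{lemma}

\begin{proof}
Inequality \eqref{ddec} follows from \eqref{d}, and the zeros of $v$ are zeros of $d$. Recall that $n\ge|d|$. If $d\le0$ at some point of $[R,\infty)$, then $d\to-\infty$ exponentially, whereas $\rho$ is bounded. So $d>0$. Now \eqref{ddec} gives $d(r)\le n(R)e^{-(1-\omega)(r-R)}$ and $(1-\omega)\int_r^\infty n\le d(r)$.
\end{proof}

The long-range behaviour of an orbit is decided by a modification of $r^2G$ which is conserved in the linear problem. Let
\begin{equation}\label{Phi}
\Phi:=r^2G+\frac{v^2}{1+\omega},\qquad\text{so that}\qquad\Phi'=-rS^2+\frac{SD}{1+\omega}.
\end{equation}
We call a solution \emph{trapped} if $\Phi(R)\le0$ for some $R\ge2r_0$.

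\begin{lemma}\label{lem:Phi}
\begin{itemize}
\item[($i$)] If $\Phi(R)\le0$ with $R\ge2r_0$, then $\Phi<0$ and $v\ne0$ on $(R,\infty)$, and $q=\infty$.
\item[($ii$)] Given $\omega_->0$ and $L>0$, there exist $c,R_0>0$ such that, if $\omega\in[\omega_-,1]$, $r\ge R_0$ and $\rho\le L$ on $[r,r+1]$, then
\[
\Phi(r+1)\le\Phi(r)-c\,r\max_{[r,r+1]}\rho^2.
\]
\item[($iii$)] If $\omega<1$, a global solution which is not trapped is a solitary wave.
\end{itemize}
\end{lemma}

\begin{proof}
($i$) At a point $r\ge2r_0$ where $\Phi\le0$ we have $G\le0$, hence $S\ge K\ge\omega\rho/2$. Therefore $S>0$, $rS\ge\rho\ge|D|$, and $\Phi'<0$. So $\Phi$ is decreasing after $R$, and $v\neq0$ there. Moreover $n\ge s\ge-r^2G\ge-\Phi$, so that $q=\infty$.

($ii$) Let $r\ge2r_0$. By \eqref{rho} and \eqref{theta}, the functions $\log\rho$ and $\theta$ are uniformly Lipschitz on $[r,r+1]$, and $\theta'\ge\omega/2-(1+L)|\cos2\theta|$. Suppose that $|\cos2\theta|\le\omega/(16(1+L))$ on the whole interval. Then $\theta$ would increase by at least $\omega/4$ while staying in an interval of length at most $\omega/8$, which is absurd. By the Lipschitz bounds it follows that $\int_r^{r+1}S^2\ge c\max\rho^2$. Since $\Phi'\le-rS^2+\rho^2$, the claim holds for large $r$.

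($iii$) Here $\rho$ is bounded and $\Phi>0$ for $r\ge2r_0$. Summing the inequality in ($ii$) we obtain $\rho\to0$, and Lemma \ref{lem:small} applies.
\end{proof}

\section{Compactness and finiteness of the energy spectrum}\label{sec:finite}

The key point of this section is that the charge diverges at both ends of the admissible range of frequencies, whatever the number of nodes.

\begin{lemma}\label{lem:apriori}
Every solitary wave satisfies $0<\omega<1$, $n\to0$ as $r\to\infty$, and
\[
|s|\le4\omega q,\qquad|S|\le32q,\qquad q\ge\frac1{80\,\omega},\qquad q\ge c\,(1-\omega)^{-1/8},
\]
where $c>0$ is universal.
\end{lemma}

\begin{proof}
\emph{Step 1: $0<\omega\le1$.} By \eqref{s}, $s'$ is integrable at infinity. Since $|s|\le n$, we get $s\to0$. Then $(\log n)'$ is bounded on $[1,\infty)$ by \eqref{rho}, and so $n\to0$.

Suppose $|\omega|>1$. For large $r$ we have $cn\le|r^2G|\le Cn$, and $|(r^2G)'|\le2n/r^2$ by \eqref{G2}. Hence $\log|r^2G|$ has a finite limit, contradicting $n\to0$. (This case is also in \cite{Va}.)

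Suppose $-1\le\omega\le0$. By \eqref{theta}, $\theta'<0$ when $\theta=\pi/4$ and $\theta'>0$ when $\theta=-\pi/2$. Thus $-\pi/2<\theta<\pi/4$, and $v>0$. For large $r$ we have $\theta'\le-1/r$ as long as $0\le\theta\le\pi/4$, so eventually $u<0$. Then $v'\ge Su\ge-|S|v$, where we use that $|u|<v$ if $S>0$. As $S$ is integrable at infinity, $v$ stays away from $0$, and $q=\infty$. This is again a contradiction.

\emph{Step 2: the first three bounds.} For $r\ge r_0$, \eqref{s} gives $|s(r)|\le\int_r^\infty|s'|\le4\omega q$. Lemma \ref{lem:inner} extends this bound to all $r$, and it also gives $|S|\le32q$.

Let $r_1\ge0$ be the least number such that $|s|\le1/20$ on $[r_1,\infty)$. By Lemma \ref{lem:inner}, either $r_1=0$, or else $r_1\ge1$ and $|s(r_1)|=1/20$. In both cases $S\ge-1/20$ on $(r_1,\infty)$. By \eqref{ric}, the function $z=ru/v$ solves
\[
rz'=(1+\omega-S)z^2-z+s-(1-\omega)r^2,
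\]
and the right-hand side is negative when $z=1/4$ and $r>r_1$. Note also that $z\to+\infty$ as $r$ increases to a node, while $z<0$ just after it.

Suppose that $z\le1/4$ at some $r>r_1$. Then this inequality persists, so $rv'/v\ge-1$ for large $r$, and $q=\infty$. We conclude that $z>1/4$ on $(r_1,\infty)$ and that $v\ne0$ on $[r_1,\infty)$. Since $z(0)=0$, necessarily $r_1\ge1$. Hence $1/20=|s(r_1)|\le4\omega q$.

\emph{Step 3: the last bound, and $\omega\neq1$.} We may assume $\omega\ge4/5$. Then $7/4\le1+\omega-S\le41/20$ and $y>0$ on $[r_1,\infty)$. Let
\[
\kappa=\sqrt{1-\omega},\qquad\xi=\frac2{3r},\qquad w=y-\xi-\kappa.
\]
At points of $[r_1,\infty)$ where $w\ge0$, equation \eqref{ric} and $S\ge-1/(20r^2)$ yield
\[
w'\ge\tfrac74(\xi+\kappa+w)^2-3\xi(\xi+\kappa+w)-\kappa^2+\big(\tfrac23-\tfrac1{20}\big)\tfrac94\,\xi^2\ge\tfrac18\xi^2+w^2.
\]
If such a point existed, $w$ would blow up at a finite $r$, although $v\ne0$. So $y<\xi+\kappa$ on $[r_1,\infty)$, and
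\[
(\log r^2v^2)'=\frac2r-2(1+\omega-S)y\ge-\frac{3}{4r}-5\kappa.
\]
Since $0<y<2$, we have $3r_1^2v(r_1)^2\ge|s(r_1)|=1/20$. Recalling that $r_1\ge1$, we obtain
\[
q\ge\frac1{60}\int_0^\infty(1+t)^{-3/4}e^{-5\kappa t}\,dt.
\]
The integral is infinite if $\kappa=0$, and it is at least $c\kappa^{-1/4}$ otherwise.
\end{proof}

\begin{lemma}\label{lem:compact}
For every $q_0$, the solitary waves with $q\le q_0$ form a compact subset of $(0,1)\times H^1(\R^3,\mathbb C^4)$.
\end{lemma}

\begin{proof}
Take a sequence of such waves, with data $(\omega_k,a_k)$. By Lemma \ref{lem:apriori}, along a subsequence $\omega_k\to\omega\in(0,1)$ and $a_k\to a\ge0$. By \eqref{rho} and the bound on $S_k$, we have $\rho_k\le a_k^2e^{Cr}$. Since $|S_k|\le4q_0/r^2$, Lemma \ref{lem:small} applies on an interval $[R,\infty)$ independent of $k$. It shows that the tails of $n_k$ are uniformly small, and that $q_k\le Ca_k^2$. Hence $a>0$.

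The solutions therefore converge, locally uniformly and in $L^2$, to the solution with data $(\omega,a)$, which is a solitary wave. Finally $H_0\psi_k=(\omega_k+S_k\beta)\psi_k$ converges in $L^2$, and this is convergence of $\psi_k$ in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Solitary waves exist, by \cite{CV} or by Section \ref{sec:two}. By Lemma \ref{lem:compact} their least charge $Q_*$ is attained, and $Q_*>\pi/20$ by Lemma \ref{lem:apriori}. By compactness, it remains to prove that $E$ is locally constant on the set of solutions of \eqref{problem}.

Let $X\subset H^1$ and $Y\subset L^2$ be the real Hilbert spaces of spinors of the form \eqref{ansatz}. Since $H^1(\R^3)\subset L^6(\R^3)$, the map
\[
F(\omega,\psi)=\big(H_0\psi-\omega\psi-(\psi^*\beta\psi)\beta\psi,\ \|\psi\|_{L^2}^2-Q\big)
\]
is a continuous polynomial from $\R\times X$ to $Y\times\R$. Its differential at a solitary wave is Fredholm. Indeed $H_0-\omega:X\to Y$ is an isomorphism for $|\omega|<1$, and $\psi$ is bounded and vanishes at infinity. By the Lyapunov--Schmidt reduction, $F^{-1}(0)$ is locally the image of a finite-dimensional real analytic set under an analytic embedding.

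The curve selection lemma \cite{Lo} states that a point in the closure of a semianalytic set is the endpoint of an analytic arc which otherwise lies in the set. So, if $E$ were not constant near the given wave, there would be an analytic arc in $F^{-1}(0)$ on which $E$ is not constant. But along any such arc
\[
\dot E=2\,\mathrm{Re}\,\langle H_0\psi-(\psi^*\beta\psi)\beta\psi,\dot\psi\rangle=2\omega\,\mathrm{Re}\,\langle\psi,\dot\psi\rangle=0.\qedhere
\]
\end{proof}

\section{Existence of two normalized solutions}\label{sec:two}

For $j\ge0$ we introduce three sets of data $(\omega,a)\in(0,1)\times(0,\infty)$:
\begin{itemize}
\item $\Sigma_j$, for which the solution is a solitary wave with exactly $j$ nodes;
\item $A_j$, for which it is trapped and $v$ has at most $j$ zeros;
\item $B_j$, for which $r_{\max}<\infty$ or $v$ has more than $j$ zeros.
\end{itemize}
By Lemma \ref{lem:Phi}, the sets $A_j,B_j,\Sigma_0,\dots,\Sigma_j$ form a partition of $(0,1)\times(0,\infty)$. The set $A_j$ is open, by Lemma \ref{lem:Phi}-($i$) and the simplicity of the zeros. The set $B_j$ is open too. Indeed, if $r_{\max}<\infty$, then $r_{\max}\le r_0$ and $s\to\infty$, so that Lemma \ref{lem:many} applies to all nearby data.

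\begin{lemma}\label{lem:local}
Every point of $\Sigma_i$ has a neighbourhood contained in $\Sigma_i\cup A_{i+1}$, and $q$ is continuous on $\Sigma_i$.
\end{lemma}

\begin{proof}
Let $p\in\Sigma_i$. By Lemma \ref{lem:outer}, the solutions with data close to $p$ are global, and they satisfy $\rho\le L$ on $[2r_0,\infty)$ with a common $L$. Let $R$ be large. For the solution with data $p$ we have
\[
0<\Phi(R)<1,\qquad\rho(R)<R^{-1/2},\qquad v(R)\neq0,
\]
and $v$ has $i$ zeros in $(0,R)$. These properties persist in a neighbourhood of $p$.

For data in this neighbourhood, let $m$ be the least positive integer with $\Phi(R+m)\le0$, and $m=\infty$ if there is none. Lemma \ref{lem:Phi}-($ii$) gives $\rho(R+k)\le CR^{-1/2}$ for $0\le k<m$. By \eqref{rho}, and since $R$ is large, we deduce that $\rho\le(1-\omega)/2$ on $[R,R+m)$.

We now apply Lemma \ref{lem:small}. If $m<\infty$, the solution is trapped and $v$ has at most $i+1$ zeros. If $m=\infty$, the data belong to $\Sigma_i$, and the tail of $n$ is bounded by a fixed decaying exponential. This bound gives the continuity of $q$.
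\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Lemma \ref{lem:local}, the set $U:=A_j\cup\Sigma_0\cup\dots\cup\Sigma_{j-1}$ is open. Thus the complement of $\Sigma_j$ is the union of the disjoint open sets $U$ and $B_j$.

For $a=\sqrt{1-\omega}$ the solution is constant and $G\equiv-(1-\omega)^2/2$, so these data belong to $A_0\subset U$. By Lemma \ref{lem:inner}, either $r_{\max}\le1/2$ or $s(1/2)\ge a^2/8$. Hence, by Lemma \ref{lem:many}, the data belong to $B_j$ for all large $a$, locally uniformly in $\omega$. Consequently the set $\{(\omega_0,a)\in\Sigma_j:a\ge\sqrt{1-\omega_0}\}$ is compact and nonempty. We define $Q_j(\omega_0)$ as the maximum of $4\pi q$ on this set.

Let $Q>Q_j(\omega_0)$. By Lemma \ref{lem:apriori} there is $\omega_1<\omega_0$ such that every solitary wave with frequency $\omega_1$ has charge greater than $Q$. Consider the curvilinear rectangle
\[
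\mathcal R=\{\omega_1\le\omega\le\omega_0,\ \sqrt{1-\omega}\le a\le a_1\},
\]
with $a_1$ so large that the upper side lies in $B_j$. Let $f_1$ be the distance from $\Sigma_j\cap\mathcal R$, taken with positive sign on $B_j$ and negative sign on $U$. It is continuous on $\mathcal R$, negative on the lower side and positive on the upper side.

By Tietze's theorem, applied first on the two vertical sides, $4\pi q-Q$ extends from $\Sigma_j\cap\mathcal R$ to a continuous function $f_2$ on $\mathcal R$ which is positive on the left side and negative on the right side. By the Poincar\'e--Miranda theorem, $f_1$ and $f_2$ have a common zero. This is a solution of \eqref{problem} with $j$ nodes and $\omega<\omega_0$. The same argument with $\omega_1$ close to $1$ gives a solution with $\omega>\omega_0$.
\end{proof}

\section{The number of nodes for large charge}\label{sec:count}

Theorem \ref{thm:count} will be deduced from the following description of solitary waves with large charge.

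\begin{proposition}\label{prop:asym}
Consider a sequence of solitary waves with $Q\to\infty$ and $\omega\to\omega_*\in[0,1]$, and let $j$ denote their number of nodes. Then
\[
\limsup\frac{j}{J(Q)}\le\omega_*.
\]
If $0<\omega_*<1$, then $j/J(Q)\to\omega_*$ and $E/Q\to2\omega_*$.
\end{proposition}

Note that $J(Q)\sim\sqrt{2q}/\log q$. Throughout the section we deal with solitary waves. By \eqref{G3}, $r^3G$ has a limit at infinity, and this limit is zero because $r^2G$ is integrable at infinity. We obtain the Pohozaev identity
\begin{equation}\label{poho}
\int_0^\infty r^2S^2=2\omega q-2\int_0^\infty s\le4q.
\end{equation}
All zeros of $S$ lie in $(r_0,\infty)$, and at each of them $\theta'=K/\rho>0$. Hence $S$ has exactly two zeros between consecutive nodes. On any interval, the number of zeros of $S$ is therefore twice the number of nodes, up to a bounded error.

\subsection{Oscillations of large amplitude}

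Where $G>0$ we write $g=\sqrt{2G}$. By \eqref{W}, $|S|\le2+g$ for $r\ge r_0$.

\begin{lemma}\label{lem:passage}
Let $I\subset(r_0,\infty)$ be a bounded interval on which $S\ne0$ and $g\ge w$, with $w$ large.
\begin{itemize}
\item[($i$)] If $I$ is a connected component of $\{S\ne0\}$, then $\int_I|S|\ge(1-o(1))\log w$.
\item[($ii$)] If $\rho\le C_0g^2$ on $I$, then $|I|\le(\log w+4C_0)/w$.
\item[($iii$)] Under both assumptions, and if $g\le2w$ on $I$, then $\int_I\rho/g^2=o(1)|I|$.
\end{itemize}
Here $o(1)\to0$ as $w\to\infty$, at a rate depending only on $C_0$.
\end{lemma}

\begin{proof}
Let $\chi=\log|(v+u)/(v-u)|$. Then $\rho=|S|\cosh\chi$, and by \eqref{theta}
\[
\chi'=\frac{2\rho\,\theta'}{S}=\frac{S^2+g^2}{S}.
\]
Thus $\chi$ is monotone on $I$. If $I$ is a component, $\chi$ maps it onto $\R$. Let $\eps=(\log w)^{-1/2}$, and let $I_1$ be the part of $I$ where $\cosh\chi\le\eps w$.

($i$) On $I_1$ we have $K\le2\rho\le2\eps g|S|$, whence
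\[
g^2=2K-2S+S^2\le(|S|+1+2\eps g)^2.
\]
Therefore $|S|\ge(1-3\eps)g$ on $I_1$, and
\[
\int_{I_1}|S|\,dr=\int_{\{\cosh\chi\le\eps w\}}\frac{S^2}{S^2+g^2}\,d\chi\ge(1-3\eps)^2\log(\eps w).
\]

($ii$) We have $|\chi'|\ge2w$, and also $|\chi'|\ge g^2\cosh\chi/\rho\ge\cosh\chi/C_0$. Use the first bound where $|\chi|\le\log w$ and the second elsewhere.

($iii$) The second bound gives $|I\setminus I_1|\le C/(\eps w)$. By ($i$) and $|S|\le3w$, we have $|I|\ge\log w/(4w)$, so $|I\setminus I_1|\le C\eps|I|$. Finally, $\rho/g^2\le2\eps$ on $I_1$, and $\rho/g^2\le C_0$ on $I\setminus I_1$.
\end{proof}

It follows that $r^4G$ is almost conserved as long as $G$ is large.

\begin{lemma}\label{lem:average}
Let $\omega_->0$ and $\delta,\eta\in(0,1)$. There exists $L$ such that, if $\omega\ge\omega_-$ and $G\ge L$ on $[b_1,b_2]\subset[r_0+\delta,\infty)$, then
\[
\Big|\log\frac{b_2^4\,G(b_2)}{b_1^4\,G(b_1)}\Big|\le\eta\Big(1+\log\frac{b_2}{b_1}\Big),
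\]
and $S$ has at least $(1-\eta)\int_{b_1}^{b_2}\frac{g}{\log g}\,dr-1$ zeros in $[b_1,b_2]$.
\end{lemma}

\begin{proof}
At points $r\ge r_0+\delta/2$ where $G\ge1$, \eqref{W} gives $\rho\le C_0g^2$ with $C_0=C_0(\omega_-,\delta)$. At such points \eqref{G4} gives
\begin{equation}\label{logG}
\big|(\log r^4G)'\big|\le\frac{10\rho}{r\,g^2}\le C.
\end{equation}
Let $r\in[b_1,b_2]$ with $S(r)\ne0$, and let $I(r)$ be the component of $\{S\neq0\}$ containing $r$. Below, $o(1)$ refers to $L\to\infty$.

By \eqref{logG}, $g\ge cg(r)$ on $[r-\delta/2,r+\delta/2]$. Lemma \ref{lem:passage}-($ii$) then shows that $|I(r)|=o(1)$. Using \eqref{logG} again, $g=(1+o(1))g(r)$ on $I(r)$. Applying Lemma \ref{lem:passage} with $w=\inf_{I(r)}g$, we find
\[
|I(r)|\le(1+o(1))\frac{\log g(r)}{g(r)},\qquad\int_{I(r)}\big|(\log t^4G)'\big|\,dt=o(1)\int_{I(r)}\frac{dt}{t}.
\]
The first assertion follows by summing over the components which meet $[b_1,b_2]$. The second follows because the number of these components is at least $\int_{b_1}^{b_2}dr/|I(r)|$.
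\end{proof}

\subsection{The tail of a solitary wave}

The next two lemmas show that the outer part of a wave contributes few nodes and little charge.

\begin{lemma}\label{lem:tailnodes}
For every $R>0$, there are at most $1+30\sqrt{q/R}$ nodes in $[R,\infty)$.
\end{lemma}

\begin{proof}
Between two consecutive nodes there is an interval $I$ on which $0\le y\le1$, with $y=0$ at the left endpoint and $y=1$ at the right one. On $I$ we have $S\ge0$, and \eqref{ric} gives
\[
y'\le2y^2+S,\qquad-2y\le(\log|v|)'\le S.
\]
We claim that $\int_I(S+|v|)\ge1/10$. We may assume $\int_IS\le1/2$. Let $v_0$ be the value of $|v|$ at the left endpoint, and let $b=\min\{1,v_0\}$. Then $S\le v^2\le3v_0^2$ on $I$.

Let $T$ be the length of the initial subinterval on which $y<b$. If $v_0\le1$, then $b\le5b^2T$. If $v_0>1$, then $1\le2T+1/2$. In both cases $T\ge1/(5b)$. On the initial subinterval of length $1/(5b)$ we have $|v|\ge be^{-2/5}\ge b/2$, and the claim follows.

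To conclude, \eqref{poho} and the Cauchy--Schwarz inequality give $\int_R^\infty(|S|+|v|)\le3\sqrt{q/R}$.
\end{proof}

\begin{lemma}\label{lem:tailcharge}
Let $\omega$ lie in a compact subset of $(0,1)$, and let $L\ge1$. If $G(R)\le L$ for some $R\ge2r_0$, then $\rho\le C$ on $[R,\infty)$ and
\[
\int_R^\infty n\le CR^{10/3},
\]
where $C$ depends only on $L$ and on the compact set.
\end{lemma}

\begin{proof}
The bound on $\rho$ comes from Lemma \ref{lem:outer}. It implies $0<\Phi\le Cn$ on $[R,\infty)$. Increasing $R$ by a bounded amount, we may assume that Lemma \ref{lem:Phi}-($ii$) applies for $r\ge R$.

Let $\mu=(1-\omega)/2$. Let $b$ be the last point of $[R,\infty)$ where $\rho\ge\mu$, and $b=R$ if there is none. By Lemma \ref{lem:small}, $\int_R^\infty n\le Cb^3$. It is thus enough to prove $b\le CR^{10/9}$, and we may assume that $b/R$ is large.

Starting from any $t\in[R,b]$ and applying Lemma \ref{lem:Phi}-($ii$) along unit steps, we reach an interval containing $b$. Hence $\Phi(t)\ge cb$, and so $n\ge cb$ on $[R,b]$. On a subinterval of $[R,b]$ where $\rho\le\mu$, inequality \eqref{ddec} therefore gives
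\[
d'\le-c\sqrt{b^2+d^2}.
\]
Since $|d|\le Cb^2$, such a subinterval has length at most $C\log b$. Consequently, at least $cb/\log b$ of the intervals $[R+k,R+k+1]\subset[b/2,b]$ contain a point where $\rho>\mu$. Summing in Lemma \ref{lem:Phi}-($ii$), we obtain
\[
CR^2\ge\Phi(R)\ge c\,\frac{b^2}{\log b},
\]
which gives the desired bound on $b$.
\end{proof}

\subsection{The counting law}

\begin{proof}[Proof of Proposition \ref{prop:asym}]
\emph{Step 1: the upper bound.} Fix $\delta\in(0,1/20)$ and let $R=q^\delta$. By Lemma \ref{lem:tailnodes}, there are $O(q^{(1-\delta)/2})$ nodes beyond $R$. There are none in $[0,r_0]$, so we may assume $R>r_0$.

Let $r_1$ be the first point of $[r_0,R]$ where $N\ge q^{1/2-2\delta}$, and $r_1=R$ if there is none. On $[r_0,r_1)$ we have $|\theta'|\le3+|S|\le3+q^{1/2-2\delta}$, so this interval contains $O(q^{1/2-\delta})$ nodes. If $r_1<R$, the monotonicity of $N$ gives $g\ge q^{1/2-5\delta}$ on $[r_1,R]$. By Lemma \ref{lem:passage}-($i$), every component $I\subset[r_1,R]$ of $\{S\neq0\}$ satisfies
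\[
\int_I|S|\ge\big(\tfrac12-5\delta-o(1)\big)\log q.
\]
On the other hand, we integrate \eqref{G3} over $[0,R]$. We use $G(R)\ge-1/2$ and the bound $\int_0^R|s|\le2R^{3/2}\sqrt q$, which follows from \eqref{poho}. This gives
\[
\int_0^Rr^2S^2\le2\omega q+4R^{3/2}\sqrt q+R^3=(2\omega_*+o(1))\,q.
\]
Therefore
\[
\int_{r_0}^R|S|\le\Big(\int_{r_0}^\infty\frac{dr}{r^2}\Big)^{1/2}\Big(\int_0^Rr^2S^2\Big)^{1/2}\le(\omega_*+o(1))\sqrt{2q}.
\]
As there are two components for each node,
\[
j\le\frac{\omega_*+o(1)}{1-10\delta}\,\frac{\sqrt{2q}}{\log q}.
\]
Letting $\delta\to0$ proves the first assertion.

\medskip

From now on $0<\omega_*<1$. We measure the amplitude of the wave by $M:=N(2r_0)$. By Lemmas \ref{lem:inner} and \ref{lem:outer}, $|s|\le M$ on $[0,2r_0]$.

\emph{Step 2: the charge is at most $(\frac12+o(1))M^2$.} Fix $\eta\in(0,1/10]$, and let $L\geq1$ be given by Lemma \ref{lem:average} with $\delta=1/2$. Let $R_1$ be the first point of $[2r_0,\infty)$ where $G\le L$. If $R_1>2r_0$, then
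\begin{equation}\label{growth}
r^4g^2\le e^\eta M^2\Big(\frac{r}{2r_0}\Big)^\eta\qquad\text{on }[2r_0,R_1].
\end{equation}
In either case $R_1\le C(1+M)^{2/(4-\eta)}$. On $[0,R_1]$ we have $|s|\le N(R_1)\le CR_1^2$. Together with Lemma \ref{lem:tailcharge}, this yields
\begin{equation}\label{errors}
\int_0^\infty|s|+\int_{R_1}^\infty r^2S^2\le CR_1^{10/3}\le C(1+M)^{7/4}.
\end{equation}
So \eqref{poho} becomes
\begin{equation}\label{reduced}
2\omega q=\int_0^{R_1}r^2S^2+O\big((1+M)^{7/4}\big).
\end{equation}
If $M$ were bounded along a subsequence, the right-hand side would be bounded as well, by Lemma \ref{lem:inner}. Hence $M\to\infty$. Using $|s|\le M$ on $[r_0,2r_0]$, and $|S|\le2+g$ together with \eqref{growth} on $[2r_0,R_1]$, we find
\begin{equation}\label{outer}
\int_{r_0}^{R_1}r^2S^2\le\Big(\frac\omega2+\frac{e^\eta\,\omega}{2(1-\eta)}+o(1)\Big)M^2.
\end{equation}

We claim that $\int_0^{r_0}r^2S^2=o(M^2)$. On $(0,r_0]$, the function $P=r^2(v+u)^2$ satisfies
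\[
P'=2(S-1)P+2\Big(\omega+\frac1r\Big)s,\qquad s'\ge\Big(\frac1r-\omega\Big)P.
\]
Fix $\tau\in(0,1/6)$, and suppose that $s(r_0-3\tau)\ge\tau M$ along a subsequence. Then $P'\ge cM(P+1)$ on $[r_0-3\tau,r_0]$, with $c$ depending on $\tau$. Hence $P\ge e^{c\tau M}-1$ on $[r_0-2\tau,r_0-\tau]$. The inequality for $s'$ makes $s(r_0)$ exponentially large in $M$, contradicting $s(r_0)\le M$.

So eventually $s\le\tau M$ on $(0,r_0-3\tau]$. By Lemma \ref{lem:inner} this gives $\int_0^{r_0}r^2S^2\le C\tau M^2$ with $C$ independent of $\tau$, and the claim follows. Inserting the claim and \eqref{outer} in \eqref{reduced}, and letting $\eta\to0$, we conclude that
\begin{equation}\label{qM}
2q\le(1+o(1))M^2.
\end{equation}

\emph{Step 3: the lower bound.} Fix $1/\omega_*<b_1<2/\omega_*<b_2$. Since $G(2r_0)\to\infty$, estimate \eqref{logG} shows that $G\to\infty$ uniformly on $[b_1,b_2]$. By Lemma \ref{lem:average}, $r^2g=(1+o(1))M$ uniformly on this interval, and
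\[
2j\ge(1-o(1))\frac{M}{\log M}\Big(\frac1{b_1}-\frac1{b_2}\Big).
\]
Letting $b_1\to1/\omega_*$ and $b_2\to\infty$, and using \eqref{qM}, we obtain
\[
j\ge(\omega_*-o(1))\frac{M}{2\log M}\ge(\omega_*-o(1))\frac{\sqrt{2q}}{\log q}.
\]
Together with Step 1, this shows that $j/J(Q)\to\omega_*$ and that $M=O(\sqrt q)$. Then $\int_0^\infty|s|=o(q)$ by \eqref{errors}, and \eqref{poho} gives $\int_0^\infty r^2S^2=(2\omega_*+o(1))q$. Hence $E=(2\omega_*+o(1))Q$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:count}]
Point ($i$) follows from the first assertion of Proposition \ref{prop:asym}, by contradiction.

For ($ii$), fix $\omega_0\in(1-\eps,1)$. We claim that, for large $Q$, we have $Q>Q_j(\omega_0)$ for all $j\le(1-\eps)J(Q)$. Otherwise there would be $Q_k\to\infty$ and solitary waves with frequency $\omega_0$, charge $Q_k'\ge Q_k$, and $j_k\le(1-\eps)J(Q_k)$ nodes. Since $J$ is eventually increasing, this contradicts $j_k/J(Q_k')\to\omega_0$. The claim and Theorem \ref{thm:two} give ($ii$).

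Finally, let $t<\omega_0<1$ and $j=\lfloor tJ(Q)\rfloor$. By the claim, for large $Q$ there is a solution with $j$ nodes and $\omega<\omega_0$. If $\omega_*$ is a limit point of these frequencies as $Q\to\infty$, the first assertion of Proposition \ref{prop:asym} gives $t\le\omega_*\le\omega_0$. The second assertion then applies, and it yields $\omega_*=t$ and $E/Q\to2t$.
\end{proof}

\end{document}
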